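# The Hanf numbers of stationary logic: a proof by a fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah determined the consistent orderings of the Hanf numbers of four logics: the logic of well ordering, the logic with quantifiers over countable sets, stationary logic, and second order logic. We give a simpler, self-contained proof, from CON(ZFC) alone. Each of the six models is obtained from $L$ by at most one Lévy collapse followed by at most one Easton product of Cohen forcings. The product is chosen by a fixed point argument, so that the continuum function records the Hanf number of every sentence of stationary logic.

## §0 Introduction

Stationary logic goes back to Shelah [Sh 43]. Its basic theory, including completeness and countable compactness, is in Barwise, Kaufmann and Makkai [BKM]. On large models it is far stronger than these properties suggest. Kaufmann and Shelah [KfSh 150] showed that it can simulate quantification over countable sets there, and that in $L$ it has the same Hanf number as second order logic. Shelah [Sh 211] completed the comparison with the following theorem (see 1.1 for the notation).

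**0.1 Theorem.**

1. ZFC proves $h_{wo}\le h_c\le h_{aa}\le h_{II}$ and $h_c<h_{II}$.
2. If ZFC is consistent, then it is consistent with each of the six patterns of equalities and strict inequalities allowed by (1).

*Proof.* Part (1) is 2.3. The three patterns with $h_{wo}=h_c$ are in 3.7, and the three with $h_{wo}<h_c$ are in 4.3. $\square_{0.1}$

The proof in [Sh 211] uses two proper class iterations of collapses. Both force a Löwenheim–Skolem theorem for stationary logic, and one also codes its own generic into the pattern of collapsed cardinals. A third iteration, of length $\omega$, separates $h_{wo}$ from $h_c$. Part (1), the case $V=L$, and parts of the verification for the class iterations are taken from [KfSh 150].

Here both class iterations are replaced by one product (3.5). We give the $n$-th sentence of stationary logic its own class of cardinals, and make GCH fail on that class exactly as far as the sentence has models. This prescription is circular, since the forcing creates new models. But it is monotone, so it has a fixed point. The cardinal at which the product starts then decides whether $h_c=h_{aa}$ or $h_c<h_{aa}$. No generic is coded and no Löwenheim–Skolem theorem for stationary logic is needed. The iteration of length $\omega$ is replaced by an appeal to the reflection theorem, and all comparisons between the logics go through one lemma (1.5).

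Several ingredients are borrowed.

- Part (1) and the pattern in $L$ are due to Kaufmann and Shelah. We rely on [Sh 211] for the contents of their paper. We prove both results in full, but claim no novelty for these proofs.
- The game in 2.1 is a form of Veličković's [Ve]. Coding a real by three countable sets goes back to Gitik [Gi]; see also [FoVe].
- The hull argument in 3.1 is the familiar one from Jensen's proof of $\diamondsuit$.
- Three ideas come from [Sh 211]: describing an initial segment of the universe by a bounded sentence, starting a class forcing above the Hanf numbers to be preserved, and collapsing until the reals define the set of bounded sentences of $\mathcal L^{wo}$.
- Coding into the continuum function is due to McAloon [Mc], and the fixed point argument to Knaster and Tarski [Ta]. For earlier forcing arguments about Hanf numbers see Väänänen [Vä].

We quote only textbook set theory, for which see [Je]. The infinitary variants also discussed in [Sh 211] are not part of 0.1 and are not treated.

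**Notation.** A real is a subset of $\omega$, and $[y]^{\le\omega}$ is the set of countable subsets of $y$. $H(\kappa)$ is the family of sets hereditarily of cardinality $<\kappa$. Lévy$(\aleph_0,\mu)$ collapses $\mu$ to $\omega$ with finite conditions, and Add$(\kappa,\nu)$ adds $\nu$ Cohen subsets of $\kappa$.

**Notation on logics.** Sentences are coded as hereditarily finite sets, so each logic has countably many. A model *on* $\alpha$ is a model with universe $\alpha$. Finite models play no role and are ignored.

## §1 Preliminaries

**1.1 Definition.**

1. The following logics extend first order logic.
   - $\mathcal L^{wo}$ has a quantifier saying that a formula defines a well ordering.
   - $\mathcal L^{c}$ has quantifiers over countable subsets of the model.
   - $\mathcal L^{aa}$ has the quantifier $(aa\,s)\varphi(s)$, saying that $\varphi$ holds for a closed unbounded (club) family of countable subsets $s$ of the model.
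   - $\mathcal L^{II}$ has quantifiers over binary relations.
2. Let $h(\psi)=\sup\{|M|^+:M\models\psi\}$. The sentence $\psi$ is *bounded* if $h(\psi)<\infty$.
3. For $x\in\{wo,c,aa,II\}$, the Hanf number $h_x$ is $\sup\{h(\psi):\psi\in\mathcal L^x\text{ is bounded}\}$.

The well ordering quantifier is definable in $\mathcal L^c$ and in $\mathcal L^{II}$.

**1.2 Fact.**

1. Let $A$ be uncountable. A family $S\subseteq[A]^{\le\omega}$ contains a club iff, for some $F:A^{<\omega}\to A$, all countable $F$-closed sets are in $S$. If $y\subseteq A$ is uncountable, then $S\subseteq[y]^{\le\omega}$ is stationary iff $\{s\in[A]^{\le\omega}:s\cap y\in S\}$ is stationary.
2. If $\kappa^{\aleph_0}=\kappa$ and a sentence of $\mathcal L^c$ or $\mathcal L^{wo}$ has a model of cardinality $\ge\kappa$, then it has a model on $\kappa$.
3. Forcing preserves satisfaction for $\mathcal L^{wo}$. Countably closed set forcing preserves stationary subsets of $[A]^{\le\omega}$, and satisfaction for $\mathcal L^c$ and $\mathcal L^{aa}$.

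*Proof.* Part (1) consists of the theorems of Kueker and Menas [Je, Ch. 8]. For (2), close a set of size $\kappa$ under Skolem functions of countable arity. For (3), induct on formulas. Well-foundedness is absolute. A countably closed forcing adds no countable subsets of $A$, preserves clubs by (1), and preserves stationary sets because it is proper. $\square_{1.2}$

**1.3 Definition.**

1. $B$ is the class of uncountable cardinals $\delta$ such that $|V_\alpha|<\delta$ for all $\alpha<\delta$. For such $\delta$, $V_\delta=H(\delta)$ has cardinality $\delta$. Let $\alpha^*$ be the least member of $B$ greater than $\alpha$.
2. Fix a sufficiently large finite set $T$ of sentences true in every $V_\delta$ with $\delta\in B$. It includes extensionality, foundation, infinity and power set. It says that every $V_\alpha$ exists, that every set belongs to one, that every set is equinumerous with an ordinal, and that every well ordering is isomorphic to an ordinal. It also includes the finitely many instances of separation and recursion used below, chiefly those that construct the sets $L_\alpha[r]$ and the satisfaction relations of our logics.
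3. Define classes $K_{wo}\supseteq K_c\supseteq K_{aa}\supseteq K_{II}$ as follows.
   - $K_{wo}$ consists of the transitive set models of $T$.
   - $K_c$ consists of the $N\in K_{wo}$ that contain every countable subset of each of their elements.
   - $K_{aa}$ consists of the $N\in K_c$ such that, for uncountable ordinals $\kappa\in N$, every subset of $[\kappa]^{\le\omega}$ that is stationary in $N$ is really stationary.
   - $K_{II}=\{V_\delta:\delta\in B\}$.

Members of $K_{wo}$ compute $\mathcal L^{wo}$-satisfaction correctly, and members of $K_{II}$ are correct for all four logics. A member of $K_c$ contains an enumeration of each of its countable elements. So it is correct about countability, about $H(\aleph_1)$, and about $\mathcal L^c$-satisfaction.

If $\delta\in B$ and $\delta\in N\in K_{wo}$, then $N\models\delta\in B$. Indeed, for $\alpha<\delta$, any ordinal equinumerous with $V_\alpha^N$ is below $\delta$.

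**1.4 Lemma.** For each $x$ there is a sentence $\mathrm{Ax}_x\in\mathcal L^x$, true in all members of $K_x$, such that every model of $\mathrm{Ax}_x$ of cardinality $>(2^{\aleph_1})^+$ is isomorphic to a member of $K_x$.

*Proof.* For $x=wo$, add to $T$ that the ordinals are well ordered. For $x=c$, add also that every countable subset of an element is represented by an element. For $x=II$, say this of every subset of an element. The case $x=aa$ is proved in 2.2. $\square_{1.4}$

Let $\varphi(v)$ be a formula of set theory without parameters. Call $\varphi$ *$x$-bounded* if there is an ordinal $\rho$ such that no $N\in K_x$ satisfies $\varphi(\alpha)$ for an ordinal $\alpha\ge\rho$. Put
$$A(\varphi)=\{\alpha: V_\delta\models\varphi(\alpha)\text{ for all }\delta\in B\text{ above }\alpha\}.$$

**1.5 Lemma.** If $\varphi$ is $x$-bounded, then $A(\varphi)$ is a set and $(\sup A(\varphi))^*<h_x$.

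*Proof.* With $\rho$ as above, $A(\varphi)\subseteq\rho$. Let $\sigma$ say: "whenever $\beta<\gamma\in B$, some ordinal $\alpha\ge\beta$ satisfies $\varphi$".

If $\rho^*\in N\in K_x$, then $\sigma$ fails in $N$, as witnessed by $\beta=\rho$ and $\gamma=\rho^*$. So every member of $K_x$ satisfying $\sigma$ is a subset of $V_{\rho^*}$. By 1.4, $\mathrm{Ax}_x\wedge\sigma$ is bounded.

Let $\delta=(\sup A(\varphi))^*$. Every member of $B$ below $\delta$ is at most $\sup A(\varphi)$, so $V_\delta\models \mathrm{Ax}_x\wedge\sigma$. Hence $\delta<h_x$. $\square_{1.5}$

In particular, if $A(\varphi)$ contains every cardinal on which a sentence $\psi$ has a model, then $h(\psi)<h_x$. Taking $\varphi$ to be "$v=0$" shows that $\aleph_1<h_x$.

## §2 The restrictions provable in ZFC

Suppose $Z$ assigns a countable set $Z(u)\subseteq\omega_2$ to each finite $u\subseteq\omega_2$. Consider the following game. In round $k<\omega$, player I plays a nonempty interval $[\xi_k,\eta_k)$ with $\eta_k<\omega_2$, and then II plays $\alpha_k<\omega_2$. Player I wins if $\xi_0=0$ and, for every $k$,
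$$\xi_{k+1}>\alpha_k\qquad\text{and}\qquad Z(\{\xi_0,\dots,\xi_k\})\subseteq\bigcup_{j\le k}[\xi_j,\eta_j).$$

**2.1 Claim.** Player I has a winning strategy.

*Proof.* The game is closed for I, hence determined. So it suffices to defeat an arbitrary strategy $\tau$ of II.

There is a club of $\xi<\omega_2$ such that $Z(u)\subseteq\xi$ for all finite $u\subseteq\xi$, and such that $\tau$ answers below $\xi$ as long as all endpoints played by I are below $\xi$. Let $\xi_0=0$, and choose $\xi_1<\xi_2<\cdots$ in this club, all of cofinality $\omega_1$.

The set $Y=\bigcup_k Z(\{\xi_0,\dots,\xi_k\})$ is countable. So we can choose $\eta_k$ with $\xi_k<\eta_k<\xi_{k+1}$ and $Y\cap\xi_{k+1}\subseteq\eta_k$. Let I play the intervals $[\xi_k,\eta_k)$ against $\tau$. Then $\alpha_k<\xi_{k+1}$, and
$$Z(\{\xi_0,\dots,\xi_k\})\subseteq Y\cap\xi_{k+1}\subseteq\bigcup_{j\le k}[\xi_j,\eta_j).$$
So I wins. $\square_{2.1}$

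**2.2 Proof of 1.4 for stationary logic.** Let $\mathrm{Ax}_{aa}$ be the conjunction of $T$ with:

(a) $\forall y\,(aa\,s)\,\exists z\,[\,z=s\cap y\text{ and } z\text{ is countable}\,]$;

(b) for every uncountable ordinal $\kappa$ and every stationary $S\subseteq[\kappa]^{\le\omega}$, we have $\neg(aa\,s)\neg\exists z\,[\,z=s\cap\kappa\wedge z\in S\,]$.

Here "countable" and "stationary" are the first order formulas of set theory. By 1.2(1), a member of $K_c$ satisfies $\mathrm{Ax}_{aa}$ iff it belongs to $K_{aa}$.

So let $(N,E)\models\mathrm{Ax}_{aa}$ with $|N|>(2^{\aleph_1})^+$. It suffices to show that $N$ is isomorphic to a member of $K_c$. Write $\hat y=\{b:b\mathrel{E}y\}$, and call sets of this form *represented*.

*Step 1: a long chain.* The extensions of the $V_\alpha$'s of $N$ form a chain with union $N$, so one of them has size $>2^{\aleph_1}$. Hence $|\hat y|>2^{\aleph_1}$ for some ordinal $y$ of $N$. By the Erdős–Rado theorem $(2^{\aleph_1})^+\to(\aleph_2)^2_2$, the set $\hat y$ contains a $\prec$-increasing sequence $\langle a_\xi:\xi<\omega_2\rangle$, where $\prec$ is either $E$ or its reverse.

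For $b\in\hat y$, let $\pi(b)$ be the least $\xi$ with $b\preceq a_\xi$, if there is one. Then $\pi$ is weakly increasing and $\pi(a_\xi)=\xi$.

By (a) and 1.2(1), choose $F:N^{<\omega}\to N$ such that $s\cap\hat y$ is represented for every countable $F$-closed $s$. For $u\subseteq\omega_2$, let $\mathrm{cl}(u)$ be the $F$-closure of $\{a_\xi:\xi\in u\}$. For finite $u$, put $Z(u)=\pi[\mathrm{cl}(u)\cap\operatorname{dom}\pi]$.

*Step 2: $N$ has a standard $\omega$ and contains every real.* Given $t\subseteq\omega$, form $w\in\{0,1,2\}^\omega$ by concatenating, for $m=0,1,\dots$, the word $012$ if $m\in t$ and the word $021$ otherwise. Consecutive letters of $w$ differ, and each letter occurs infinitely often.

Run three plays of the game, numbered $0,1,2$, in which I follows a fixed winning strategy. All three open with the same interval $[0,\eta_0)$. At stage $k<\omega$, let II move in play $w(k)$, with an ordinal larger than all those seen so far in any play. Let $I_k$ be the reply of I. Then $\eta_0<I_0<I_1<\cdots$.

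Choose $\gamma<\omega_2$ above all the $I_k$. Let $u_i$ be the set of left endpoints in play $i$, and put
$$X_i=\{b\in\mathrm{cl}(u_i)\cap\hat y: a_{\eta_0}\prec b\preceq a_\gamma\}.$$
Each $X_i$ is represented. Since I wins play $i$, the set $\pi[X_i]$ is included in $\bigcup\{I_k:w(k)=i\}$. It contains the left endpoint of each of these intervals. Thus $X=X_0\cup X_1\cup X_2$ is a union of nonempty blocks $C_0\prec C_1\prec\cdots$, where $C_k\subseteq X_{w(k)}$, and the $X_i$ are disjoint.

Two points lie in the same block iff the closed interval of $X$ between them lies in a single $X_i$. This is definable in $N$. So the ordered set of blocks is an element of $N$, and its real order type is $\omega$. By recursion, $N$ embeds its own $\omega$ into this ordering, sending $0$ to the first block and successors to successors. Therefore the $\omega$ of $N$ is standard, and the embedding is $k\mapsto C_k$. It follows that $t=\{m:C_{3m+1}\subseteq X_1\}$ is represented.

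*Step 3: closure and well-foundedness.* Let $z\in N$ and let $U\subseteq\hat z$ be countable. By (a), $U$ is included in a represented set that $N$ regards as countable. So $U$ is the image of a real under a function in $N$, and is represented by Step 2.

An infinite descending $E$-sequence would lie inside one $V_\alpha$ of $N$. Its range would then be represented, contradicting foundation in $N$. So $N$ is well founded, and its transitive collapse is in $K_c$. $\square_{2.2}$

**2.3 Lemma.** $h_{wo}\le h_c\le h_{aa}\le h_{II}$ and $h_c<h_{II}$.

*Proof.* Let $(x,x')$ be one of $(wo,c)$, $(c,aa)$, $(aa,II)$, and let $\psi\in\mathcal L^x$ be bounded. Members of $K_{x'}$ are correct for $\mathcal L^x$, so the formula "$\psi$ has a model on $v$" is $x'$-bounded. By 1.5, $h(\psi)<h_{x'}$. This gives the three weak inequalities.

For the last one, let $\varphi(v)$ say: "for some $\psi\in\mathcal L^c$, $v$ is the least infinite cardinal such that $v^{\aleph_0}=v$ and $\psi$ has no model on $v$". Members of $K_{II}$ evaluate $\varphi$ correctly, and only countably many ordinals satisfy it. So $\varphi$ is $II$-bounded. Each bounded $\psi$ contributes a member of $A(\varphi)$, which is at least $h(\psi)$ by 1.2(2). Hence $h_c\le\sup A(\varphi)<h_{II}$. $\square_{2.3}$

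## §3 Independence when $h_{wo}=h_c$

Throughout this section, $W$ is either $L$ or a generic extension of $L$ by some Lévy$(\aleph_0,\mu)$. The second case will be used in §4. In both cases $W=L[r]$ for a real $r$, and GCH holds in $W$. The uncountable cardinals of $W$ are the cardinals of $L$ that are $\ge\omega_1^W$.

We first show that stationary logic recognizes the cardinals of $W$. Let $t$ be a real. Call a countable set $X$ of ordinals *$t$-flawed* if there is $\beta<\omega_1$ such that $L_\beta[t]$ is a model of $\mathrm{ZF}^-$ (ZF without power set) in which

- $\operatorname{otp}(X\cap\omega_1)$ is an uncountable ordinal, and
- $\operatorname{otp}(X)$ is an ordinal but not a cardinal.

Let $S(t,\kappa)$ be the set of $X\in[\kappa]^{\le\omega}$ that are not $t$-flawed.

**3.1 Claim.** If $V=L[t]$ and $\kappa\ge\omega_1$ is an ordinal, then $S(t,\kappa)$ is stationary iff $\kappa$ is a cardinal.

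*Proof.* Let $M=L_{\kappa^+}[t]=H(\kappa^+)$. Suppose $Y\prec M$ is countable and contains $t$ and $\kappa$, and put $X=Y\cap\kappa$. By condensation, $Y$ collapses to some $L_\beta[t]\models\mathrm{ZF}^-$. The collapse sends $\omega_1$ to $\operatorname{otp}(X\cap\omega_1)$ and $\kappa$ to $\operatorname{otp}(X)$.

If $\kappa$ is not a cardinal, then $\beta$ witnesses that $X$ is flawed. Such sets $X$ contain a club, so $S(t,\kappa)$ is not stationary.

Now suppose that $\kappa$ is a cardinal and $S(t,\kappa)$ is not stationary. Take $Y$ to be the set of elements definable in $M$ from $t$ and $\kappa$. Then $Y\prec M$, because $M$ has a well ordering definable from $t$. By 1.2(1) and elementarity, $Y$ contains a function $F:\kappa^{<\omega}\to\kappa$ all of whose countable closed sets are flawed. So $X=Y\cap\kappa$ is flawed, with some witness $\beta'$.

Every element of $L_\beta[t]$ is definable in it from $t$ and $\operatorname{otp}(X)$. So if $\beta'>\beta$, then $L_\beta[t]$ is countable in $L_{\beta'}[t]$, and so is $\operatorname{otp}(X\cap\omega_1)$. Hence $\beta'\le\beta$. But then $\operatorname{otp}(X)$ is not a cardinal in $L_\beta[t]$, contradicting elementarity. $\square_{3.1}$

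**3.2 Lemma.** Suppose that the universe $V$ extends $W$, has the same countable sets of ordinals, and preserves the stationary subsets of every $[\kappa]^{\le\omega}$. (We allow $V=W$.) Then $h_{II}^W\le h_{aa}^V$.

*Proof.* Let $\psi\in\mathcal L^{II}$ be bounded in $W$. In $V$, let $\varphi(v)$ say that there are a real $t$ and an ordinal $\kappa>\max(v,\omega_1)$ such that

- every real is in $L[t]$,
- $S(t,\kappa)$ is stationary, and
- $L_\kappa[t]\models$ "$\psi$ has a model on $v$".

In the last clause, the second order quantifiers of $\psi$ range over the relations that belong to $L_\kappa[t]$.

Suppose $N\in K_{aa}$ satisfies $\varphi(\alpha)$, with witnesses $t$ and $\kappa$. Since $N$ contains all reals, $L[t]=W$. Also $N$ computes $S(t,\kappa)$ correctly, so this set is stationary in $V$, and hence in $W$. By 3.1, $\kappa$ is a cardinal of $W$, so $L_\kappa[t]=H(\kappa)^W$. Thus $\psi$ has a model on $\alpha$ in $W$, and $\alpha<h(\psi)^W$. So $\varphi$ is $aa$-bounded.

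Conversely, suppose $\psi$ has a model on $\alpha$ in $W$. By 3.1, $t=r$ and $\kappa=\max(\alpha,\omega_1)^+$ witness that $\alpha\in A(\varphi)$. By 1.5, $h(\psi)^W<h_{aa}^V$. $\square_{3.2}$

**3.3 Lemma.**

1. In $W$ we have $h_c<h_{aa}=h_{II}$.
2. In $L$ we have $h_{wo}=h_c$.

*Proof.* Part (1) follows from 2.3 and 3.2.

For (2), work in $L$ and let $\psi\in\mathcal L^c$ be bounded. Let $\varphi(v)$ say that $\psi$ has a model on every infinite successor cardinal $\le v$. Choose an infinite successor cardinal $\kappa\ge h(\psi)$.

Any $N\in K_{wo}$ containing an ordinal $\alpha\ge\kappa^+$ includes $L_{\kappa^+}=H(\kappa^+)$. So $N$ knows that $\kappa$ is a successor cardinal, and is correct about $\mathcal L^c$-satisfaction in structures on $\kappa$. Hence $N\models\neg\varphi(\alpha)$, and $\varphi$ is $wo$-bounded.

By GCH and 1.2(2), $A(\varphi)$ contains every cardinal on which $\psi$ has a model. By 1.5, $h(\psi)<h_{wo}$. $\square_{3.3}$

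We turn to the forcing. Fix an infinite successor cardinal $\lambda$ of $W$. For a class $D$ of successor cardinals above $\lambda$, definable in $W$, let $P_D$ be the Easton support product of the forcings Add$(\kappa,\kappa^{++})$ for $\kappa\in D$. If $G\subseteq P_D$ is generic and $E\subseteq D$ is a set in $W$, write $G_E=G\cap P_E$. Each $P_E$ is countably closed and weakly homogeneous.

**3.4 Fact.**

1. $W[G]$ is a model of ZFC with the same cardinals and the same $\lambda$-sequences of ordinals as $W$. For regular $\theta$, every subset of $\theta$ in $W[G]$ lies in $W[G_{D\cap\theta^+}]$.
2. In $W[G]$, GCH holds at all infinite cardinals $\le\lambda$. For a successor cardinal $\kappa>\lambda$, we have $2^\kappa=\kappa^{++}$ if $\kappa\in D$, and $2^\kappa=\kappa^+$ otherwise.
3. Passing from $W[G_E]$ to $W[G]$ preserves satisfaction for $\mathcal L^c$ and $\mathcal L^{aa}$, and preserves stationary subsets of $[\kappa]^{\le\omega}$.

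*Proof.* Parts (1) and (2) are Easton's theorem; see [Ea] or [Je, Ch. 15]. For a successor $\kappa\notin D$, note that $P_{D\cap\kappa}$ has size at most $\kappa^+$ and satisfies the $\kappa^+$-chain condition, so it leaves $2^\kappa=\kappa^+$.

For (3), consider a structure on $\kappa$ or a subset of $[\kappa]^{\le\omega}$. Take a regular $\theta\ge\kappa$ with $E\subseteq E'=D\cap\theta^+$. We have $P_{E'}\cong P_E\times P_{E'\setminus E}$. The second factor remains countably closed in $W[G_E]$, since the first adds no $\omega$-sequences. So 1.2(3) takes us to $W[G_{E'}]$. By (1), this model has the same countable subsets of $\kappa$ and the same functions $\kappa^{<\omega}\to\kappa$ as $W[G]$. Now apply 1.2(1). $\square_{3.4}$

List the sentences of $\mathcal L^{aa}$ as $\langle\psi_n:n<\omega\rangle$. Say that $\kappa$ has *type* $n$ if $\kappa=\aleph^L_{\xi+n+1}$, where $\xi$ is zero or a limit ordinal. Above $\lambda$, the ordinals that have a type are exactly the successor cardinals of $W$. Each type occurs unboundedly often.

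**3.5 Main Lemma.** There is a class $D$, definable in $W$, such that every $P_D$-generic extension satisfies

$$(*)\qquad\text{for all }n\text{ and all }\kappa>\lambda\text{ of type }n:\quad 2^\kappa>\kappa^+\iff\kappa<h(\psi_n).$$

*Proof.* Work in $W$. Order the functions $f:\omega\to\mathrm{Ord}\cup\{\infty\}$ pointwise, and put
$$D_f=\{\kappa>\lambda:\text{for some }n,\ \kappa\text{ has type }n\text{ and }\kappa<f(n)\}.$$
Define another such function $\Gamma f$ by
$$(\Gamma f)(n)=\sup\{\kappa^+:\text{for some set }E\subseteq D_f,\ \Vdash_{P_E}\text{“}\psi_n\text{ has a model on }\kappa\text{”}\},$$
where $\kappa$ ranges over infinite cardinals. Only set forcing occurs here, so $\Gamma$ is definable in $W$. Clearly $f\le g$ implies $\Gamma f\le\Gamma g$.

In any $P_{D_f}$-generic extension $W[G]$ we have $h(\psi_n)=(\Gamma f)(n)$. Indeed, a model of $\psi_n$ in some $W[G_E]$ remains one in $W[G]$, by 3.4(3). Conversely, a model of $\psi_n$ on $\kappa$ in $W[G]$ belongs to some $W[G_E]$ by 3.4(1), and satisfies $\psi_n$ there by 3.4(3). By homogeneity, $P_E$ then forces that there is such a model.

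Now let
$$f(n)=\min\{g(n):\Gamma g\le g\}.$$
The constant function $\infty$ is one such $g$, and $f$ is a set by replacement. Whenever $\Gamma g\le g$ we have $f\le g$, and so $\Gamma f\le\Gamma g\le g$. Hence $\Gamma f\le f$. Then $\Gamma(\Gamma f)\le\Gamma f$, so $f\le\Gamma f$ by the definition of $f$.

Thus $\Gamma f=f$. Take $D=D_f$. In the extension $h(\psi_n)=f(n)$, and $(*)$ follows from 3.4(2). $\square_{3.5}$

Write $W_\lambda$ for a generic extension given by 3.5.

**3.6 Lemma.** Let $x\in\{wo,c\}$. The following hold in $W_\lambda$.

1. $h_{II}^W\le h_{aa}<h_{II}$.
2. If $\lambda<h_x$, then $h_{aa}\le h_x$.
3. If $\lambda\ge h_x^W$, then $h(\psi)=h(\psi)^W$ for every $\psi\in\mathcal L^x$. In particular, $h_x=h_x^W$.

*Proof.* (1) The first inequality follows from 3.2 and 3.4. For the second, let $\varphi(v)$ say: "for some $n$, $v$ is the least cardinal of type $n$ that satisfies $2^v=v^+$ and lies above some failure of GCH". Members of $K_{II}$ evaluate $\varphi$ correctly, and only countably many ordinals satisfy it. So $\varphi$ is $II$-bounded.

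GCH fails somewhere, because some $\psi_n$ is unbounded, and it fails only above $\lambda$. So by $(*)$, each bounded $\psi_n$ contributes a member of $A(\varphi)$ that is at least $h(\psi_n)$. By 1.5, $h_{aa}\le\sup A(\varphi)<h_{II}$.

(2) Choose a bounded $\chi\in\mathcal L^x$ with a model on some cardinal $\beta_0\ge\lambda$. Let $\psi_n$ be bounded, and let $\varphi(v)$ say:

> There is an ordinal $\beta$ such that $\chi$ has a model on $\beta$ and, for every $\kappa$ of type $n$ with $\beta<\kappa<v$, there is an injection of $(\kappa^{++})^L$ into $\mathcal P(\kappa)$.

By $(*)$, $\max(\beta_0,h(\psi_n))\in A(\varphi)$, with witness $\beta=\beta_0$.

To see that $\varphi$ is $x$-bounded, choose $\kappa$ of type $n$ above $\lambda$, $h(\chi)$ and $h(\psi_n)$, and let $\rho=\kappa^{+++}$. Suppose $N\in K_x$ satisfies $\varphi(\alpha)$ with $\alpha\ge\rho$. Since $N$ is correct for $\mathcal L^x$, its witness $\beta$ is below $h(\chi)$, and so below $\kappa$. Since $L_\rho\subseteq N$, it correctly computes the type of $\kappa$ and the ordinal $(\kappa^{++})^L=\kappa^{++}$. So $N$ contains a real injection of $\kappa^{++}$ into $\mathcal P(\kappa)$, contrary to $(*)$.

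By 1.5, $h(\psi_n)<h_x$.

(3) Models in $W$ remain models, and cardinals are preserved. So unbounded sentences remain unbounded. If $\psi$ is bounded in $W$, then it has no model on $\lambda$ there. No structures of size $\le\lambda$ are added, up to isomorphism, so it has no model on $\lambda$ in $W_\lambda$ and gains no smaller ones. Since $\lambda^{\aleph_0}=\lambda$, it gains no larger ones either, by 1.2(2). $\square_{3.6}$

**3.7 Conclusion.** Each of the following holds in $L$ or in a class generic extension of $L$:

1. $h_{wo}=h_c<h_{aa}=h_{II}$;
2. $h_{wo}=h_c<h_{aa}<h_{II}$;
3. $h_{wo}=h_c=h_{aa}<h_{II}$.

*Proof.* Let $W=L$. Pattern (1) holds in $W$, by 3.3.

For (2), use $W_\lambda$ with $\lambda=(h_c^W)^+$. By 3.6(3), $h_{wo}$ and $h_c$ are unchanged. By 2.3 and 3.6(1),
$$h_c=h_c^W<h_{II}^W\le h_{aa}<h_{II}.$$

For (3), use $W_\lambda$ with $\lambda=\aleph_1$. There $\lambda<h_{wo}$, so $h_{aa}\le h_{wo}$ by 3.6(2). Now apply 2.3. $\square_{3.7}$

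## §4 Independence when $h_{wo}<h_c$

It remains to choose a different $W$ and repeat 3.7.

**4.1 Claim.** If the set of bounded sentences of $\mathcal L^{wo}$ is definable in $(H(\aleph_1),\in)$ without parameters, then $h_{wo}^+<h_c$.

*Proof.* Let $\varphi(v)$ say that some sentence satisfying this definition in $H(\aleph_1)$ has a model on $v$. Members of $K_c$ are correct about $H(\aleph_1)$ and about $\mathcal L^{wo}$, so $\varphi$ is $c$-bounded. The set $A(\varphi)$ contains every cardinal on which a bounded sentence has a model. Hence $h_{wo}\le(\sup A(\varphi))^+$, and by 1.5,
$$h_{wo}^+<(\sup A(\varphi))^*<h_c.\qquad\square_{4.1}$$

**4.2 Lemma.** For some cardinal $\mu$ of $L$, the hypothesis of 4.1 holds in every Lévy$(\aleph_0,\mu)$-generic extension $W$ of $L$.

*Proof.* In $L$, let $R(\psi,\nu)$ say that $\nu$ is an infinite cardinal and Lévy$(\aleph_0,\nu)$ forces the sentence $\psi\in\mathcal L^{wo}$ to be unbounded. Let $U=\{\psi:\exists\nu\,R(\psi,\nu)\}$.

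By the reflection theorem, choose an uncountable cardinal $\mu$ such that $R$ and $\exists\nu\,R$ are absolute between $L_\mu$ and $L$. Then $U$ is definable in $L_\mu$, and every $\psi\in U$ has a witness $\nu<\mu$.

We claim that $U$ is the set of sentences of $\mathcal L^{wo}$ that are unbounded in $W$. If $\psi$ is unbounded in $W$, then $R(\psi,\mu)$ holds by homogeneity, so $\psi\in U$. Conversely, suppose $R(\psi,\nu)$ with $\nu<\mu$. The forcing Lévy$(\aleph_0,\mu)$ is equivalent to Lévy$(\aleph_0,\nu)\times{}$Lévy$(\aleph_0,\mu)$. So $W$ is a set generic extension of a model in which $\psi$ is unbounded. By 1.2(3), and since all sufficiently large cardinals are preserved, $\psi$ is unbounded in $W$.

Finally, $\omega_1^W=(\mu^+)^L$. So in $W$ the ordinal $\mu$ is the largest cardinal of $L_{\omega_1}$. Hence $L_\mu$, and with it $U$, is definable in $H(\aleph_1)$ without parameters. $\square_{4.2}$

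**4.3 Conclusion.** Each of the following holds in a set or class generic extension of $L$:

1. $h_{wo}<h_c<h_{aa}=h_{II}$;
2. $h_{wo}<h_c<h_{aa}<h_{II}$;
3. $h_{wo}<h_c=h_{aa}<h_{II}$.

*Proof.* Let $W$ be as in 4.2. Pattern (1) holds in $W$, by 4.1 and 3.3(1).

For (2), use $W_\lambda$ with $\lambda=(h_c^W)^+$. As in 3.7(2), $h_{wo}$ and $h_c$ are unchanged, and $h_c<h_{aa}<h_{II}$.

For (3), use $W_\lambda$ with $\lambda=(h_{wo}^W)^+$. By 3.4(1) and 3.6(3), it has the same $H(\aleph_1)$ as $W$, the same bounded sentences of $\mathcal L^{wo}$, and the same $h_{wo}$. So 4.1 applies in $W_\lambda$ and gives $\lambda=h_{wo}^+<h_c$. By 3.6(2), $h_{aa}\le h_c$. Now apply 2.3. $\square_{4.3}$
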